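\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\boldH}{\mathbf{H}}
\newcommand{\boldL}{\mathbf{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}

\title[Electromagnetic Stekloff eigenvalues by duality]
{Electromagnetic Stekloff eigenvalues: a short proof by monotonicity and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
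\subjclass[2020]{35P05, 35Q61, 47A53.}
\keywords{Stekloff eigenvalues, Maxwell equations, min-max principle, duality.}

\begin{document}
\begin{abstract}
In [Halla, arXiv:1909.01983 (2019)] the spectrum of the selfadjoint Stekloff problem for Maxwell's equations was
determined for all but countably many frequencies. It is made up of the essential spectrum $\{0\}$, a sequence of
negative eigenvalues tending to zero and a sequence of positive eigenvalues tending to infinity.

We give a short proof of this theorem, including the Fredholm property. The negative eigenvalues are read off from
the min-max principle for a Robin problem. The positive eigenvalues need no further analysis, because exchanging the
electric and the magnetic field replaces $\lambda$ by $-\omega^2/\lambda$. The proof applies to every frequency
$\omega>0$, every bounded Lipschitz domain and all bounded, uniformly positive material parameters for which unique
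continuation holds.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Cama\~no, Lackner and Monk~\cite{CLM} proposed to detect changes in a scatterer by monitoring the numbers $\lambda$
for which
\begin{align*}
\curl\mu^{-1}\curl u-\omega^2\epsilon u&=0\quad\text{in }\Omega,\\
\nu\times\mu^{-1}\curl u+\lambda\,(\nu\times u)\times\nu&=0\quad\text{on }\partial\Omega
\end{align*}
has a non-trivial solution. For a homogeneous ball they found that these Stekloff eigenvalues accumulate both at zero
and at infinity. Halla~\cite[Proposition~6.1]{HallaExist} extended this picture to a large class of domains and real
symmetric materials. He proved that, outside a countable set of frequencies,
\begin{itemize}
\item the spectrum is real and the essential spectrum is $\{0\}$,
\item the negative eigenvalues form an infinite sequence with limit $0$,
\item the positive eigenvalues form an infinite sequence with limit $+\infty$,
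\item and all these eigenvalues have finite algebraic multiplicity.
\end{itemize}
His proof imports the Fredholm property from~\cite{HallaAppr}, splits the energy space into three parts and solves
fixed point problems for two Schur complements, which depend nonlinearly on $\lambda$. One of them leads to an
indefinite pencil, which requires its own theory. A penalty argument excludes accumulation at $-\infty$. We know of
no other proof. The related problem of Lamberti and Stratis~\cite{LS} is posed for tangential fields and has no
sequence of eigenvalues tending to zero; see~\cite{FLS} for a survey.

Here we derive Halla's theorem (see Proposition~\ref{prop:main}) from two observations. First, for $\lambda=-t<0$ the
equations say that $\omega^2$ is an eigenvalue of a non-negative Robin problem with parameter $t$. Each Robin
eigenvalue is monotone in $t$ and, because of the gradient fields, tends to zero with $t$. This determines the
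negative spectrum. Second, the field $h=\mu^{-1}\curl u$ solves the same equations with $(\epsilon,\mu,\lambda)$
replaced by $(\mu,\epsilon,-\omega^2/\lambda)$. This carries everything, including the Fredholm property, from the
negative to the positive half-axis. Besides Hilbert space theory we use only the compactness of the embedding and of
the trace for $H^1(\Omega)$, and the existence of vector potentials. No result of~\cite{HallaExist,HallaAppr} is used,
and most assumptions of~\cite{HallaExist} can be dropped.

The individual tools are known. The correspondence between Robin and Stekloff eigenvalues comes from the scalar theory
of Friedlander~\cite{Friedlander} and Arendt and Mazzeo~\cite{AM}, see also \cite[\S4.3]{GKLP}. The intermediate value
theorem is applied to other eigenvalue curves in~\cite{HallaExist}. The symmetry between the two fields is the
classical duality of Maxwell's equations. The linear algebra by which we implement it is an instance of matricial
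coupling~\cite{BGK} and is familiar from the theory of composites~\cite{Milton}. Our contribution is to combine these
tools so that only the half-axis with the favorable sign has to be analyzed.

Section~\ref{sec:setting} contains the notation, the assumptions and the classical results which we use. In
Section~\ref{sec:evp} we define the operator function $A(\cdot)$ and study it away from the positive half-axis.
Section~\ref{sec:negative} treats the negative spectrum (Theorem~\ref{thm:negative}) and Section~\ref{sec:positive}
the positive spectrum (Theorem~\ref{thm:positive}). In Section~\ref{sec:conclusion} we state the main result and
compare its assumptions with those of~\cite{HallaExist}.

\section{General setting}\label{sec:setting}

\subsection{Functional analysis}
All Hilbert spaces are complex. A bounded operator is Fredholm if its kernel has finite dimension and its range has
finite codimension; the range is then closed. Let $A(\lambda)=A_0-\lambda A_1$ with bounded operators $A_0,A_1$. The
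spectrum $\sigma(A(\cdot))$ is the set of $\lambda\in\setC$ for which $A(\lambda)$ is not bijective, and
$\sigma_\mathrm{ess}(A(\cdot))$ is the set for which it is not Fredholm. An eigenvalue $\lambda$ is semisimple if
$A(\lambda)u_0=0$ and $A(\lambda)u_1=A_1u_0$ imply $u_0=0$. Its algebraic multiplicity is then $\dim\ker A(\lambda)$.

We use the spectral theorem for compact selfadjoint operators and the min-max principle in the following form. Let an
infinite dimensional Hilbert space $Y$ be compactly embedded in a Hilbert space $L$. Let $q$ be a non-negative Hermitian
form on $Y$ such that $q(u,u)+\|u\|_L^2$ is equivalent to $\|u\|_Y^2$. Then the eigenvalues of the problem
``$q(u,v)=\kappa\spl u,v\spr_L$ for all $v\in Y$'' form a sequence $0\le\kappa_1\le\kappa_2\le\dots\to\infty$ with
$L$-orthonormal eigenfunctions, and
\begin{align}\label{eq:minmax}
\kappa_n=\min_{\substack{E\subset Y\\ \dim E=n}}\ \max_{u\in E\setminus\{0\}}\frac{q(u,u)}{\|u\|_L^2}.
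\end{align}

\subsection{Function spaces}
Throughout, $\Omega\subset\setR^3$ is a bounded connected Lipschitz domain with outer unit normal $\nu$. Bold letters
denote spaces of vector fields, and $\boldL^2_t(\partial\Omega)$ consists of the tangential fields in
$\boldL^2(\partial\Omega)$. We write $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_{\partial\Omega}$ for the $L^2$ scalar
products, and use the latter also for the duality pairing. For $u\in H(\curl;\Omega)$ the tangential trace
$\gamma u\in\boldH^{-1/2}(\partial\Omega)$ is defined by
\begin{align}\label{eq:Green}
(\gamma u,\phi)_{\partial\Omega}=(\curl u,\phi)_\Omega-(u,\curl\phi)_\Omega
\quad\text{for all }\phi\in\boldH^1(\Omega).
\end{align}
It equals $\nu\times u$ if $u\in\boldH^1(\Omega)$. The energy space, called $H(\curl,\tr_{\nu\times};\Omega)$
in~\cite{HallaExist}, is the Hilbert space
\begin{align*}
\calX&:=\{u\in H(\curl;\Omega)\colon \gamma u\in\boldL^2_t(\partial\Omega)\},\\
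\|u\|_\calX^2&:=\|\curl u\|_\Omega^2+\|u\|_\Omega^2+\|\gamma u\|_{\partial\Omega}^2.
\end{align*}

\subsection{Assumptions on the material parameters}
We fix an arbitrary $\omega>0$. The first assumption is in force in the whole article.

\begin{assumption}[Assumption on $\epsilon$ and $\mu$]\label{ass:material}
The matrix functions $\epsilon,\mu\in L^\infty(\Omega)^{3\times3}$ are real, symmetric and uniformly positive definite.
\end{assumption}

\begin{assumption}[Unique continuation]\label{ass:UCP}
The only $u\in H(\curl;\Omega)$ with $\curl\mu^{-1}\curl u=\omega^2\epsilon u$ in $\Omega$ and
$\gamma u=\gamma(\mu^{-1}\curl u)=0$ is $u=0$.
\end{assumption}

\subsection{Compact embeddings and vector potentials}
We need two textbook facts about bounded Lipschitz domains.
\begin{itemize}
\item[(R)] The embedding $H^1(\Omega)\to L^2(\Omega)$ and the trace $H^1(\Omega)\to L^2(\partial\Omega)$ are compact.
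\item[(P)] A field $f\in\boldL^2(\Omega)$ belongs to $\curl\boldH^1(\Omega)$ if and only if $\div f=0$ and the flux of
$f$ through each connected component of $\partial\Omega$ vanishes
(\cite[Theorem~I.3.4]{GR}, \cite[Lemma~3.5]{ABDG}).
\end{itemize}
By the definition of the normal trace, the condition in (P) means that
\begin{align}\label{eq:flux}
(f,\nabla p)_\Omega=0\quad\text{for all }p\in C^\infty(\setR^3)\text{ with }\nabla p=0\text{ near }\partial\Omega.
\end{align}
In particular $\curl\boldH^1(\Omega)$ is closed in $\boldL^2(\Omega)$. By the bounded inverse theorem, the solution
$\psi$ of $\curl\psi=f$ with minimal $\boldH^1(\Omega)$-norm depends linearly and continuously on $f$.

\section{The eigenvalue problem and its operator function}\label{sec:evp}
We call $X$ \emph{admissible} if it is a closed subspace of $\calX$ which contains $\boldH^1(\Omega)$. In
Sections~\ref{sec:evp}--\ref{sec:positive}, $X$ is any admissible space. This generality costs nothing and spares us a
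density theorem in Section~\ref{sec:positive}. We equip $X$ with the equivalent scalar product
\begin{align}\label{eq:scp}
\spl u,v\spr_X:=(\mu^{-1}\curl u,\curl v)_\Omega+(\epsilon u,v)_\Omega+(\gamma u,\gamma v)_{\partial\Omega}.
\end{align}
Let $A_c$, $A_\epsilon$, $A_{\tr}$ be the operators on $X$ which represent the three terms on the right. They are
selfadjoint and non-negative, and $A_c+A_\epsilon+A_{\tr}=I$. We set
\begin{align*}
A(\lambda):=A_c-\omega^2A_\epsilon-\lambda A_{\tr},\qquad\lambda\in\setC,
\end{align*}
and call $A(\cdot)$ the operator function of $(X,\epsilon,\mu)$.

The electromagnetic Stekloff problem is the equation $A(\lambda)u=0$ for $X=\calX$. The operator function $A_X(\cdot)$
of~\cite{HallaExist} represents the same sesquilinear forms in an equivalent scalar product. It thus differs from ours
by a fixed invertible left factor, and has the same spectrum, essential spectrum, eigenvalues and multiplicities.

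Unique continuation enters through the condition
\begin{align}\label{eq:U}\tag{U}
u\in X,\quad A(\lambda)u=0,\quad\gamma u=0\qquad\Longrightarrow\qquad u=0.
\end{align}
It does not depend on $\lambda$, since $\gamma u=0$ implies $A_{\tr}u=0$. It follows from Assumption~\ref{ass:UCP}.
Indeed, for $u$ as on the left, $h:=\mu^{-1}\curl u$ satisfies $(h,\curl\phi)_\Omega=\omega^2(\epsilon u,\phi)_\Omega$
for all $\phi\in\boldH^1(\Omega)$. Hence $\curl h=\omega^2\epsilon u$, and $\gamma h=0$ by~\eqref{eq:Green}.

We introduce the closed subspaces
\begin{align*}
W:=\{u\in X\colon\curl u=0,\ \gamma u=0\},\quad Y:=W^{\bot_X},\quad Z:=\{u\in Y\colon\curl u=0\}.
\end{align*}
On $W$ we have $A_c=A_{\tr}=0$ and $A_\epsilon=I$. Being selfadjoint, these operators also leave $Y$ invariant. Thus
\begin{align}\label{eq:split}
A(\lambda)|_W=-\omega^2I,\qquad A(\lambda)Y\subset Y.
\end{align}

The compactness statement in the next lemma is known. We include its proof, which follows Pauly and
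Skrepek~\cite[Theorem~4.1]{PS}.

\begin{lemma}\label{lem:YZ}
The embedding $Y\to\boldL^2(\Omega)$ is compact, and $\dim Z=\infty$.
\end{lemma}
\begin{proof}
\textit{1.\ Step:}\quad
Let $u_n\rightharpoonup0$ in $Y$. For $p$ as in~\eqref{eq:flux} we have $\nabla p\in W$ and so
$(\epsilon u_n,\nabla p)_\Omega=\spl u_n,\nabla p\spr_X=0$. By (P) we can write $\epsilon u_n=\curl\psi_n$ with
$\psi_n\rightharpoonup0$ in $\boldH^1(\Omega)$. Now \eqref{eq:Green} and (R) give
\begin{align*}
(u_n,\epsilon u_n)_\Omega=(\curl u_n,\psi_n)_\Omega-(\gamma u_n,\psi_n)_{\partial\Omega}\to0.
\end{align*}

\textit{2.\ Step:}\quad
Choose pairwise disjoint balls $B_j$, $j\in\setN$, with centers on $\partial\Omega$, and $\chi_j\in C_0^\infty(B_j)$
equal to one near the center. The vectors $\nu\times\nabla x_1$ and $\nu\times\nabla x_2$ never vanish together. So
$\gamma\nabla p_j\neq0$ for a suitable $p_j\in\{x_1\chi_j,x_2\chi_j\}$. The orthogonal projection $z_j$ of $\nabla p_j$
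onto $Y$ differs from $\nabla p_j$ by an element of $W$. Hence $z_j\in Z$ and $\gamma z_j=\gamma\nabla p_j$. These
traces are non-zero and have disjoint supports, so the $z_j$ are linearly independent.
\end{proof}

The first claim below is the usual Fredholm alternative for impedance problems, cf.\ \cite[Chapter~4]{Monk}. For the
second we use a singular sequence of curl-free fields, as in~\cite{HallaAppr}.

\begin{theorem}\label{thm:basic}
$A(\lambda)$ is Fredholm of index zero for $\lambda\in\setC\setminus[0,\infty)$, and $A(0)$ is not Fredholm.
If \eqref{eq:U} holds, then $\sigma(A(\cdot))\subset\setR$ and all eigenvalues are semisimple.
\end{theorem}
\begin{proof}
Since $\|A_\epsilon u\|_X\le C\|u\|_\Omega$, the operator $A_\epsilon|_Y$ is compact by Lemma~\ref{lem:YZ}. On $Y$ we
write
\begin{align*}
A(\lambda)=\big(I-(1+\lambda)A_{\tr}\big)-(1+\omega^2)A_\epsilon.
\end{align*}
For $\lambda\notin[0,\infty)$ the first term is invertible, because $0\le A_{\tr}\le I$ and $1-(1+\lambda)s\ne0$ for
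$s\in[0,1]$. Together with \eqref{eq:split} this proves the first claim. An orthonormal sequence $(z_n)$ in $Z$
satisfies $A(0)z_n=-\omega^2A_\epsilon z_n\to0$, which is impossible for a Fredholm operator.

Assume \eqref{eq:U}. If $\lambda\notin\setR$ and $A(\lambda)u=0$, then
$0=\Im\spl A(\lambda)u,u\spr_X=-\Im\lambda\,\|\gamma u\|^2_{\partial\Omega}$ and so $u=0$. As the index is zero,
$A(\lambda)$ is bijective. If $\lambda\in\setR$, $A(\lambda)u_0=0$ and $A(\lambda)u_1=A_{\tr}u_0$, then
$\|\gamma u_0\|^2_{\partial\Omega}=\spl A(\lambda)u_1,u_0\spr_X=\spl u_1,A(\lambda)u_0\spr_X=0$ and so $u_0=0$.
\end{proof}

\section{Spectrum on the negative half-axis}\label{sec:negative}
For $t>0$ we consider the Robin problem to find $(\kappa,u)\in\setR\times(Y\setminus\{0\})$ with
\begin{align}\label{eq:Robin}
(\mu^{-1}\curl u,\curl v)_\Omega+t(\gamma u,\gamma v)_{\partial\Omega}=\kappa(\epsilon u,v)_\Omega
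\quad\text{for all }v\in Y.
\end{align}
By Lemma~\ref{lem:YZ} its eigenvalues $0\le\kappa_1(t)\le\kappa_2(t)\le\dots\to\infty$ are the min-max
values~\eqref{eq:minmax} of the quotient
\begin{align*}
R_t(u):=\frac{(\mu^{-1}\curl u,\curl u)_\Omega+t\|\gamma u\|_{\partial\Omega}^2}{(\epsilon u,u)_\Omega}.
\end{align*}
By \eqref{eq:split}, $\ker A(-t)$ is the space of solutions to \eqref{eq:Robin} with $\kappa=\omega^2$. Hence $-t$ is an
eigenvalue of $A(\cdot)$ if and only if $\kappa_n(t)=\omega^2$ for some $n$.

\begin{theorem}\label{thm:negative}
Let \eqref{eq:U} hold. Then $\sigma(A(\cdot))\cap(-\infty,0)$ consists of an infinite, strictly increasing sequence of
eigenvalues with limit zero.
\end{theorem}
\begin{proof}
\textit{1.\ Step: $\kappa_n$ is continuous and $\kappa_n(t)\to0$ as $t\to0$.}\quad
For $0<s<t$ we have $R_s\le R_t\le(t/s)R_s$. Thus $\kappa_n(s)\le\kappa_n(t)\le(t/s)\kappa_n(s)$, which gives the
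continuity. Inserting a fixed $n$-dimensional subspace of $Z$ into \eqref{eq:minmax} gives $\kappa_n(t)\le C_nt$.

\textit{2.\ Step: The equation $\kappa_n(t)=\omega^2$ has at most one solution.}\quad
Suppose that $s<t$ are two solutions. Let $E$ be the span of the first $n$ eigenfunctions of \eqref{eq:Robin} for the
parameter $t$. By \eqref{eq:minmax} there is $u\in E\setminus\{0\}$ with
\begin{align*}
\omega^2=\kappa_n(s)\le R_s(u)\le R_t(u)\le\kappa_n(t)=\omega^2.
\end{align*}
From $R_s(u)=R_t(u)$ we get $\gamma u=0$. From $R_t(u)=\kappa_n(t)$ we get that only eigenfunctions with the eigenvalue
$\kappa_n(t)=\omega^2$ occur in $u$, so $A(-t)u=0$. This contradicts \eqref{eq:U}.

\textit{3.\ Step:}\quad
Denote the solution by $t_n$ whenever it exists. By Theorem~\ref{thm:basic} every negative point of the spectrum is an
eigenvalue, so the negative spectrum is the set of all $-t_n$. Let $\delta>0$. For all large $n$ we have
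$\kappa_n(\delta)>\omega^2$. By the first step and the intermediate value theorem, $t_n$ then exists and lies in
$(0,\delta)$. Hence for each $\delta>0$ the spectrum meets $(-\delta,0)$ and has only finitely many points in
$(-\infty,-\delta]$. This is the claim.
\end{proof}

\section{Spectrum on the positive half-axis}\label{sec:positive}
We write $A(\lambda)$ as the compression of a multiplication operator to a subspace. The problem for the magnetic field
turns out to be the compression of the inverse operator to the orthogonal complement.

\subsection{The space of magnetic fields}
Let $\calH:=\boldL^2(\Omega)\times\boldL^2(\Omega)\times\boldL^2_t(\partial\Omega)$. We define two isometries
$D,D^\sharp\colon(\calX,\|\cdot\|_\calX)\to\calH$ by
\begin{align*}
Du:=(\curl u,\,u,\,\gamma u),\qquad D^\sharp h:=(h,\,-\curl h,\,\nu\times\gamma h),
\end{align*}
and the closed subspaces
\begin{align*}
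G:=DX\subset\calH,\qquad X^\sharp:=\{h\in\calX\colon D^\sharp h\in G^\bot\}\subset\calX.
\end{align*}

\begin{lemma}\label{lem:complement}
$X^\sharp$ is admissible and $D^\sharp X^\sharp=G^\bot$.
\end{lemma}
\begin{proof}
Let $h\in\boldH^1(\Omega)$ and $u\in X$. Since $\nu\times\gamma h=(\nu\cdot h)\nu-h$ and $\gamma u$ is tangential,
\eqref{eq:Green} gives
\begin{align*}
\spl Du,D^\sharp h\spr_\calH=(\curl u,h)_\Omega-(u,\curl h)_\Omega-(\gamma u,h)_{\partial\Omega}=0.
\end{align*}
So $\boldH^1(\Omega)\subset X^\sharp$. Now let $(h,f,g)\in G^\bot$. As $\boldH^1(\Omega)\subset X$, we have
\begin{align*}
(h,\curl\phi)_\Omega+(f,\phi)_\Omega+(g\times\nu,\phi)_{\partial\Omega}=0\quad\text{for all }\phi\in\boldH^1(\Omega).
\end{align*}
Test fields with compact support show $\curl h=-f$, and then \eqref{eq:Green} shows $\gamma h=g\times\nu$. Hence
$h\in\calX$ and $D^\sharp h=(h,f,g)$. In particular $h\in X^\sharp$.
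\end{proof}

\subsection{Exchange of the two half-axes}
Let $A^\sharp(\cdot)$ be the operator function of $(X^\sharp,\mu,\epsilon)$. That is, $X^\sharp$ carries the scalar
product \eqref{eq:scp} with $\epsilon$ and $\mu$ interchanged, and
\begin{align*}
\spl A^\sharp(\tau)h,k\spr_{X^\sharp}
=(\epsilon^{-1}\curl h,\curl k)_\Omega-\omega^2(\mu h,k)_\Omega-\tau(\gamma h,\gamma k)_{\partial\Omega}.
\end{align*}

\begin{lemma}\label{lem:duality}
Let $\lambda\in\setC\setminus\{0\}$ and $\tau:=-\omega^2/\lambda$. Then there are linear isomorphisms
\begin{align*}
\ker A(\lambda)\cong\ker A^\sharp(\tau),\qquad X/\ran A(\lambda)\cong X^\sharp/\ran A^\sharp(\tau).
\end{align*}
If $A(\cdot)$ satisfies \eqref{eq:U}, then so does $A^\sharp(\cdot)$.
\end{lemma}
\begin{proof}
Let $M:=\operatorname{diag}(\mu^{-1},-\omega^2\epsilon,-\lambda)$, an invertible operator on $\calH$. Regard $D$ and
$D^\sharp$ as operators from $X$ and $X^\sharp$ to $\calH$. Comparing the sesquilinear forms we find
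\begin{align*}
A(\lambda)=D^*MD,\qquad A^\sharp(\tau)=-\omega^2(D^\sharp)^*M^{-1}D^\sharp.
\end{align*}
The operators $D$ and $D^\sharp$ are isomorphisms onto $G$ and $G^\bot$. So $D^*$ and $(D^\sharp)^*$ are surjective, with
kernels $G^\bot$ and $G$. Therefore
\begin{align*}
D\ker A(\lambda)&=G\cap M^{-1}G^\bot,& X/\ran A(\lambda)&\cong\calH/(MG+G^\bot),\\
D^\sharp\ker A^\sharp(\tau)&=MG\cap G^\bot,& X^\sharp/\ran A^\sharp(\tau)&\cong\calH/(G+M^{-1}G^\bot).
\end{align*}
Now $M$ maps $G\cap M^{-1}G^\bot$ onto $MG\cap G^\bot$, and $G+M^{-1}G^\bot$ onto $MG+G^\bot$. This gives both
isomorphisms.

Finally, let $A^\sharp(\tau)h=0$ and $\gamma h=0$. We have just seen that $D^\sharp h=MDu$ with $u\in\ker A(\lambda)$.
The third component of this identity reads $0=-\lambda\gamma u$. So \eqref{eq:U} yields $u=0$, and hence $h=0$.
\end{proof}

\begin{theorem}\label{thm:positive}
$A(\lambda)$ is Fredholm of index zero for $\lambda>0$. If \eqref{eq:U} holds, then $\sigma(A(\cdot))\cap(0,\infty)$
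consists of an infinite, strictly increasing sequence of eigenvalues with limit $+\infty$.
\end{theorem}
\begin{proof}
Since $X^\sharp$ is admissible and Assumption~\ref{ass:material} is symmetric in $\epsilon$ and $\mu$,
Theorem~\ref{thm:basic} applies to $A^\sharp(\cdot)$. For $\lambda>0$ we have $\tau<0$, so Lemma~\ref{lem:duality} gives
the first claim. If \eqref{eq:U} holds, then Theorem~\ref{thm:negative} applies to $A^\sharp(\cdot)$ as well, and the
negative spectrum of $A^\sharp(\cdot)$ consists of eigenvalues $\tau_1<\tau_2<\dots\to0$. By Lemma~\ref{lem:duality} the
positive spectrum of $A(\cdot)$ consists of the eigenvalues $-\omega^2/\tau_n$, which increase strictly to $+\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Main result}
We return to $X=\calX$ and put the three theorems together.

\begin{proposition}\label{prop:main}
Let $\Omega\subset\setR^3$ be a bounded connected Lipschitz domain, let $\omega>0$, and let
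Assumptions~\ref{ass:material} and~\ref{ass:UCP} hold. Then the operator function of the electromagnetic Stekloff
problem satisfies $\sigma_\mathrm{ess}(A(\cdot))=\{0\}$ and
\begin{align*}
\sigma(A(\cdot))=\{0\}\ \dot\cup\ \{\lambda_n^-\colon n\in\setN\}\ \dot\cup\ \{\lambda_n^+\colon n\in\setN\},
\end{align*}
where
\begin{align*}
\lambda_1^-<\lambda_2^-<\dots<0<\lambda_1^+<\lambda_2^+<\cdots,\qquad
\lambda_n^-\to0,\qquad\lambda_n^+\to+\infty.
\end{align*}
Each $\lambda_n^\pm$ is a semisimple eigenvalue of finite algebraic multiplicity.
\end{proposition}
\begin{proof}
Assumption~\ref{ass:UCP} implies \eqref{eq:U}. By Theorems~\ref{thm:basic} and~\ref{thm:positive} the spectrum is real,
and $A(\lambda)$ is Fredholm precisely for $\lambda\ne0$. Theorems~\ref{thm:negative} and~\ref{thm:positive} provide the
two sequences. The eigenvalues are semisimple by Theorem~\ref{thm:basic}, so their algebraic multiplicities are
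$\dim\ker A(\lambda_n^\pm)<\infty$.
\end{proof}

\subsection{Remarks on the assumptions}
Assumptions~2.1, 2.2 and~2.4 of~\cite{HallaExist} imply our two assumptions. Hence Proposition~\ref{prop:main} contains
\cite[Proposition~6.1]{HallaExist}. The following hypotheses of that result are not needed:
\begin{itemize}
\item that $\epsilon$ and $\mu$ equal the identity near $\partial\Omega$,
\item the shift theorem for the Neumann Laplacian (Assumption~2.3 there),
\item the five conditions which exclude frequencies (Assumptions~4.1, 5.1, 5.8, 5.10 and~5.12 there).
\end{itemize}
Assumption~\ref{ass:UCP} cannot be removed. If $u\neq0$ violates it, then \eqref{eq:Green} and the density of
$\boldH^1(\Omega)$ in $H(\curl;\Omega)$ give $A(\lambda)u=0$ for all $\lambda\in\setC$.

\subsection{Symmetry of the spectrum}
By a theorem of Ben Belgacem, Bernardi, Costabel and Dauge~\cite{BBCD}, smooth fields are dense in $\calX$. We have not
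used this result, but it shows that in fact $X^\sharp=\calX$. Lemma~\ref{lem:duality} then says that
$\lambda\mapsto-\omega^2/\lambda$ maps the positive Stekloff eigenvalues of the medium $(\epsilon,\mu)$ onto the negative
Stekloff eigenvalues of the medium $(\mu,\epsilon)$, and preserves multiplicities. In particular, if $\epsilon=\mu$, then
$\lambda_n^-\lambda_n^+=-\omega^2$ for all $n\in\setN$.

\end{document}
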